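\documentclass[letterpaper,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Vol}{\mathcal V}

\begin{document}

\title{Black Holes in Brans-Dicke Theory with an Arbitrary Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By passing to the Einstein frame, we study when the black holes of the Brans-Dicke-Maxwell theory have a constant scalar field, assuming neither a convex potential nor spherical symmetry. With a cosmological horizon in four dimensions, scalar hair requires a barrier of positive height in the potential, and every nondegenerate barrier, however flat, does support hairy black holes. In the asymptotically flat case barriers do not help: for every nonnegative potential, a static black hole with a connected nondegenerate horizon is the Reissner-Nordstr\"om solution. This removes spherical symmetry from the no-hair theorems of Heusler, Sudarsky, Bekenstein and Mayo for canonical scalar fields. For static solutions with two horizons and any potential, we prove a sharp inequality between the horizon data which singles out the Reissner-Nordstr\"om-de Sitter solution. An extension to higher dimensions is also given.
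\end{abstract}

\maketitle

\section{Introduction}

General relativity predicts that an isolated black hole in equilibrium is described by very few parameters. The theory is nevertheless expected to need modification, both near singularities and on the scales where dark energy dominates. Most of the proposed modifications contain scalar fields, and one would like to know whether the simplicity of black holes survives.

The prototype of such theories is that of Brans and Dicke \cite{BD}, in which a scalar field $\phi$ replaces the inverse of Newton's constant. The cosmological term then becomes a potential $V(\phi)$. Since the form of this potential is not known, results on black holes should depend on it as little as possible.

Hawking showed that for $V=0$ the scalar field of a stationary black hole is constant \cite{Hawking}, and Cai and Myung treated charged black holes \cite{CM}. Gao and Zhang considered the potential $V=2\lambda\phi^2+\Lambda\phi^{3+2\omega/3}$. They concluded that the four dimensional black hole is the Kerr-Newman-de Sitter one with a constant scalar field \cite{GZ}. The theorems for more general potentials are of two kinds. Those of the first kind allow nonspherical black holes, but require the Einstein frame potential $U(\varphi)$ to satisfy $U''\ge0$ or $\varphi U'\ge0$. They are due to Bekenstein and to Sotiriou and Faraoni in the asymptotically flat case \cite{SF}, and to Bhattacharya and collaborators in the presence of a cosmological horizon \cite{BL}. Those of the second kind allow any $U\ge0$, but require a static, asymptotically flat and spherically symmetric spacetime. They are due to Heusler, Sudarsky and Bekenstein, and to Mayo and Bekenstein in the charged case \cite{sph,Heusler}. To our knowledge, spherical symmetry has not been removed from these theorems; see the reviews \cite{rev}. With a cosmological horizon, Torii, Maeda and Narita found hairy black holes numerically for a range of double well potentials \cite{TMN}.

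The goal of this paper is to dispense with both restrictions. We find a condition on the potential which is sufficient, and generically necessary, for the constancy of the scalar field asserted in \cite{GZ} (Theorem 1). We prove the static no-hair theorem for every $V\ge0$ with no spatial symmetry (Theorem 2), which is our principal result. We then characterize the Reissner-Nordstr\"om-de Sitter solution for every potential (Theorem 3) and consider higher dimensions (Theorem 4).

\section{black holes in four dimensions}

The action of the theory is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega}{\phi}\,\partial_\mu\phi\,\partial^\mu\phi-V(\phi)-F^2\right],
\label{action}
\end{equation}
where $\phi>0$, $\omega>-3/2$ and $V$ is smooth. After the transformation
\begin{equation}
\bar g_{\mu\nu}=\phi g_{\mu\nu},\qquad \varphi=\sqrt{\omega+\tfrac32}\,\ln\phi,\qquad U(\varphi)=\frac{V}{2\phi^2},
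\end{equation}
the field equations are the source-free Maxwell equations and
\begin{equation}
\bar R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+U\bar g_{\mu\nu}+2F_{\mu\alpha}F_\nu{}^{\alpha}-\tfrac12\bar g_{\mu\nu}F^2,\qquad \bar\Box\varphi=U'(\varphi).
\label{field}
\end{equation}
All geometric quantities below refer to $\bar g$. The exterior region is taken to be $\mathbb R\times\Sigma$, where $\Sigma$ is connected and orientable with nonempty compact boundary, and
\begin{equation}
d\bar s^2=-N^2dt^2+h_{ij}(dx^i-W\eta^idt)(dx^j-W\eta^jdt).
\label{metric}
\end{equation}
All fields are independent of $t$. For a rotating solution, $\eta$ is an axial Killing vector of $h$ which preserves $N$, $W$ and $\varphi$. For a static solution $W=0$, and no spatial symmetry is assumed. The fields $h$, $N$, $\varphi$ and the electric and magnetic fields $E$, $B$ are smooth up to $\partial\Sigma$. The lapse is positive in the interior, while $N=0$ and $\nabla N\neq0$ on $\partial\Sigma$. Thus the components of $\partial\Sigma$ are nondegenerate horizons. The operators $\nabla$ and $\Delta$ are those of $h$.

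The slices of constant $t$ are maximal. If $K$ is their extrinsic curvature, Eqs.~(\ref{field}) give
\begin{equation}
\nabla\cdot(N\nabla\varphi)=NU'(\varphi),\qquad \Delta N=N\left(|K|^2+|E|^2+|B|^2-U\right).
\label{lapse}
\end{equation}

In this section $\Sigma$ is compact. This describes any number of black holes inside a cosmological horizon. We say that $U$ has a \emph{positive barrier} if there are $\varphi_1<\varphi_0<\varphi_2$ with
\begin{equation}
U(\varphi_0)>\max\{0,\,U(\varphi_1),\,U(\varphi_2)\}.
\label{barrier}
\end{equation}

First, $U(\varphi)>0$ somewhere on $\Sigma$. Otherwise $N$ would be a positive subharmonic function vanishing on $\partial\Sigma$. If $\varphi$ is not constant, we can therefore choose $c$ with $\min\varphi<c<\max\varphi$ and $U(c)>0$. Multiply the scalar equation by $\max(\varphi-c,0)$ and integrate. There is no boundary term because $N=0$ on $\partial\Sigma$, so
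\begin{equation}
\int_{\varphi>c}N(\varphi-c)\,U'(\varphi)=-\int_{\varphi>c}N|\nabla\varphi|^2<0 .
\end{equation}
Hence $U'(\varphi_2)<0$ for some $\varphi_2>c$. In the same way $U'(\varphi_1)>0$ for some $\varphi_1<c$. The maximum of $U$ on $[\varphi_1,\varphi_2]$ then satisfies Eq.~(\ref{barrier}). So hair requires a positive barrier.

For the converse, suppose that
\begin{equation}
U(\varphi_0)=\lambda>0,\qquad U'(\varphi_0)=0,\qquad U''(\varphi_0)=-\mu^2<0 .
\label{top}
\end{equation}
We look for a solution on $-1\le x\le1$ of the form
\begin{equation}
d\bar s^2=-\frac{D}{r^2}dt^2+\frac{r^2}{D}dx^2+r^2d\Omega^2,\qquad F=\frac{Q}{r^2}\,dx\wedge dt,
\end{equation}
where $D$, $r$ and $\varphi$ depend on $x$. Equations (\ref{field}) become
\begin{gather}
r''=-\tfrac12r\varphi'^2,\qquad D''=2-4r^2U,\qquad (D\varphi')'=r^2\,\frac{dU}{d\varphi},
\label{ode}\\
Q^2=r^2-r^4U-D'rr'+Dr'^2+\tfrac12Dr^2\varphi'^2 .
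\label{Q}
\end{gather}
Differentiation shows that the right side of Eq.~(\ref{Q}) is a first integral of Eqs.~(\ref{ode}). It therefore defines $Q$ whenever it is positive.

Put $\varphi=\varphi_0+\epsilon\psi$ and impose $\psi(1)=1$, $r(\pm1)=\rho(1\pm\delta)$ and $D(\pm1)=0$. Let $\psi$ lie in the Banach space
\[
X=\{\psi\in C^1[-1,1]:\ (1-x^2)\psi'\in C^1[-1,1]\}.
\]
For small $\epsilon$, the first two of Eqs.~(\ref{ode}) are uniquely solvable linear Dirichlet problems, first for $r$ and then for $D$. They give $r,D\in C^2$, and hence $D/(1-x^2)\in C^1$, as smooth functions of $(\psi,\rho,\epsilon,\delta)$. The remaining equation is
\begin{equation}
\mathcal F\equiv(D\psi')'-r^2\psi\int_0^1U''(\varphi_0+s\epsilon\psi)\,ds=0,
\end{equation}
where $\mathcal F$ is a smooth map into $C^0[-1,1]$.

At $\epsilon=\delta=0$ we have $r=\rho$ and $D=(2\lambda\rho^2-1)(1-x^2)$, which is the charged Nariai solution, and
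\[
\mathcal F=(2\lambda\rho^2-1)L\psi+\mu^2\rho^2\psi,\qquad L\psi=[(1-x^2)\psi']'.
\]
Choose any positive integer $j$ with $j(j+1)>\mu^2/\lambda$. Then $\mathcal F=0$ is solved by the Legendre polynomial $\psi=P_j$ with
\begin{equation}
\rho^{-2}=2\lambda-\frac{\mu^2}{j(j+1)} .
\end{equation}
For this value, $2\lambda\rho^2-1>0$ and $Q^2=\rho^2(1-\lambda\rho^2)>0$. The derivative of $\mathcal F$ with respect to $(\psi,\rho)$ at this solution is
\begin{equation}
(\dot\psi,\dot\rho)\mapsto(2\lambda\rho^2-1)\left[L+j(j+1)\right]\dot\psi-\frac{2j(j+1)}{\rho}P_j\,\dot\rho,\qquad \dot\psi(1)=0 .
\label{lin}
\end{equation}
The kernel of $L:X\to C^0$ consists of the constants, and its range consists of the functions of zero mean. Since $X$ embeds compactly in $C^0$, the operator $L+j(j+1)$ is Fredholm of index zero. Its kernel is spanned by $P_j$, because the second Legendre function is unbounded. Integration by parts then shows that its range is the orthogonal complement of $P_j$. Since $P_j(1)=1$, the map (\ref{lin}) is an isomorphism.

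The implicit function theorem now gives a solution for all small $\epsilon$ and $\delta$. By continuity $Q^2>0$ and $D/(1-x^2)>0$, so $x=\pm1$ are nondegenerate horizons. The solution is smooth up to them. Indeed, $\varphi'=D^{-1}\int_{-1}^xr^2(dU/d\varphi)\,dx$, where the integral vanishes at both ends, so $\varphi\in C^k$ implies $\varphi\in C^{k+1}$. Finally, $r'=\rho\delta+O(\epsilon^2)$. For $0<|\epsilon|\ll\delta$ the radius increases from a black hole horizon to a cosmological horizon, and $\varphi$ is not constant. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{If $U$ has no positive barrier, every solution of the form (\ref{metric}) with compact $\Sigma$ has a constant scalar field, and solves the Einstein-Maxwell equations with cosmological constant $U>0$. If $U$ has a maximum of the form (\ref{top}), there are static charged black holes with a cosmological horizon and a nonconstant scalar field. In particular, if the critical points of $U$ are nondegenerate, the scalar field is constant in all solutions with compact $\Sigma$ if and only if $U$ has no positive barrier.}
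\medskip

The first part is an elementary refinement of the integral arguments in \cite{SF,BL}, and the second shows that it is generically optimal. No lower bound on $\mu^2/\lambda$ is needed. As $\mu\to0$, the solutions move toward the ultracold point $2\lambda\rho^2=1$.

For the potential of Gao and Zhang, $U=\lambda+\frac12\Lambda\phi^{1+2\omega/3}$ has no barrier, and the scalar field is constant as they stated. But a constant field requires $U'=0$, so these black holes exist only for $\Lambda=0$. Also, a constant field does not by itself force the metric to be Kerr-Newman-de Sitter, since static vacuum solutions with several black holes are now known \cite{multi}. We return to the identification of the metric in Sec.~IV.

\section{asymptotically flat black holes}

From now on the solution is static. The Maxwell equations say that $E$ and $B$ are divergence free and that the one-forms $NE$ and $NB$ are closed. The Einstein equations give Eq.~(\ref{lapse}) with $K=0$ and
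\begin{gather}
R_h=|\nabla\varphi|^2+2U+2|E|^2+2|B|^2,
\label{ham}\\
\mathcal R_{ij}\equiv R_{ij}(h)-\frac{\nabla_i\nabla_jN}{N}+\frac{\Delta N}{N}h_{ij}
=\nabla_i\varphi\nabla_j\varphi+2\left[(|E|^2+|B|^2)h_{ij}-E_iE_j-B_iB_j\right].
\label{sub}
\end{gather}
The tensor $\mathcal R$ is nonnegative and does not contain the potential. Equation (\ref{sub}) also shows that $\nabla_i\nabla_jN=0$ on $\partial\Sigma$. So each horizon is totally geodesic and has constant surface gravity $\kappa=|\nabla N|$.

We need two local facts. The first is the Raychaudhuri equation. Move a surface along its unit normal $\nu$ with speed $N$ for a time $\tau$. Its points follow geodesics of the optical metric $h/N^2$. On each of them define the affine parameter $\ell$ by $d\ell=N^2d\tau$, $\ell(0)=0$. Let $y^2$ be the ratio of the area element to its initial value. If $H$ is the mean curvature and $\chi$ the traceless second fundamental form, then
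\begin{equation}
\frac{2}{y}\frac{dy}{d\ell}=\frac HN,\qquad
\frac{d^2y}{d\ell^2}=-\frac{y}{2N^2}\left[|\chi|^2+\mathcal R(\nu,\nu)\right]\le0 .
\label{ray}
\end{equation}

The second fact concerns a connected horizon $\Hor$, of area $|\Hor|=4\pi r^2$. Write
\begin{equation}
J(A)=\frac{A^{3/2}}{6\sqrt\pi},\qquad \Vol(\Omega)=\int_\Omega N,
\end{equation}
so that $J(A)$ is the volume of a Euclidean ball with surface area $A$. Let $\Omega_s$ be the collar of $\Hor$ of width $s$, and $S_s$ its other boundary. The second variation of area and the Gauss equation give
\begin{equation}
|S_s|=|\Hor|+\frac{s^2}{4}\int_\Hor(R_\Hor-R_h)+O(s^3),\qquad
\Vol(\Omega_s)=\frac{s^2}{2}\kappa|\Hor|+O(s^3),
\label{collar}
\end{equation}
where $R_\Hor$ is the intrinsic scalar curvature. Let $\lambda_\Hor$ be the mean value of $U$ on $\Hor$. Let $Q^2=Q_e^2+Q_m^2$, where $4\pi Q_e$ and $4\pi Q_m$ are the fluxes of $E$ and $B$. The Gauss-Bonnet theorem gives $\int_\Hor R_\Hor\le8\pi$. Equation (\ref{ham}) and the Cauchy-Schwarz inequality give $\int_\Hor R_h\ge8\pi(\lambda_\Hor r^2+Q^2/r^2)$. Since $dJ/dA=r/2$, we obtain
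\begin{equation}
\lim_{s\to0}\frac{J(|S_s|)-J(|\Hor|)}{\Vol(\Omega_s)}\le\beta\equiv\frac{1-\lambda_\Hor r^2-Q^2/r^2}{2\kappa r}.
\label{beta}
\end{equation}
Equality requires that $\Hor$ be a sphere on which $\nabla\varphi=0$.

Now let $V\ge0$ and let $\partial\Sigma=\Hor$ be connected. Suppose that $\Sigma$ is the union of a compact set and one end, on which $\phi$ tends to a positive constant and, for some $\varepsilon>0$,
\begin{equation}
h_{ij}=\Big(1+\frac{2M}{|x|}\Big)\delta_{ij}+O_2(|x|^{-1-\varepsilon}),\qquad
N=1-\frac{M}{|x|}+O_2(|x|^{-1-\varepsilon}),\qquad E,B=O_1(|x|^{-2}).
\label{af}
\end{equation}
The subscript is the number of derivatives with the corresponding decay. We use two known theorems.

(A) \emph{The isoperimetric inequality of Borghini and Fogagnolo} (\cite{BF}, Theorem A and its corollary). Let $(\Sigma,h)$ be complete, of dimension $3\le k+1\le7$, with one asymptotically flat end on which $N\to1$. Let $N>0$ and $\mathcal R\ge0$ in the interior. Let $\partial\Sigma$ be compact and minimal, with $N=0$ and $\nabla N\ne0$ there. Then every bounded domain $\Omega$ with smooth boundary $\partial\Sigma\sqcup S$ satisfies
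\begin{equation}
|S|^{\frac{k+1}{k}}-|\partial\Sigma|^{\frac{k+1}{k}}\ge(k+1)\,c_k^{1/k}\,\Vol(\Omega),
\label{iso}
\end{equation}
where $c_k$ is the area of the unit $k$-sphere. For $k=2$ this reads $J(|S|)-J(|\partial\Sigma|)\ge\Vol(\Omega)$.

(B) \emph{The charged Penrose inequality} \cite{HI,Jang}. Let $(\Sigma,h)$ be an asymptotically flat three-manifold whose boundary is a connected minimal surface of area $4\pi r^2$, and which contains no other compact immersed minimal surface. Then $\Sigma$ is diffeomorphic to $\mathbb R^3$ minus a ball (\cite{HI}, Lemma 4.1). If moreover $\nabla\cdot E=0$ and $R_h\ge2|E|^2$, then
\begin{equation}
M\ge\frac12\Big(r+\frac{Q_e^2}{r}\Big),
\label{penrose}
\end{equation}
with equality only if $(h,E)$ are the Reissner-Nordstr\"om data.

We first check the hypothesis of (B). A connected compact minimal surface which touches $\Hor$ coincides with it, by the maximum principle. Suppose there is one in the interior. The optical metric is complete there, so a shortest optical geodesic joins this surface to a large coordinate sphere enclosing it. Move small pieces of the two surfaces toward each other with speed $N$. They remain smooth up to the midpoint of the geodesic, where they touch without crossing. The sum of their mean curvatures at that point, each taken in its direction of motion, is therefore nonnegative. But the initial mean curvatures are zero and negative, so by Eq.~(\ref{ray}) the sum is negative. This contradiction shows that (B) applies.

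Since $\Sigma$ is simply connected, $NE=-\nabla v$ and $NB=-\nabla w$ for potentials $v$, $w$ vanishing at infinity. They are constant on $\Hor$, and both solve $\nabla\cdot(N^{-1}\nabla u)=0$. A duality rotation, which is a symmetry of Eqs.~(\ref{field}), makes $w=0$ and $v=\Phi\ge0$ on $\Hor$. The maximum principle then gives $B=0$. Integration by parts gives $\int_\Sigma N|E|^2=4\pi Q\Phi$, with $Q=Q_e$. The integral of the lapse equation (\ref{lapse}) is thus the Smarr relation
\begin{equation}
M+\frac1{4\pi}\int_\Sigma NU=\kappa r^2+Q\Phi .
\label{smarr}
\end{equation}

Both terms on the right can be bounded by means of (A). Applying it to the collars $\Omega_s$ and using Eq.~(\ref{beta}), we find $\beta\ge1$. Since $U\ge0$, this gives
\begin{equation}
\kappa\le\frac{1}{2r}\Big(1-\frac{Q^2}{r^2}\Big).
\label{kappa}
\end{equation}

For the second term we adapt the symmetrization argument of P\'olya and Szeg\H{o} \cite{PS}. If $\Phi=0$ the term vanishes. Otherwise $Q>0$, and $0<v<\Phi$ in the interior. For $0<c<\Phi$ define a decreasing function $a(c)>r$ by
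\[
\frac{4\pi}{3}\left(a^3-r^3\right)=\Vol(\{v>c\}).
\]
Almost every $c$ is a regular value of $v$. For such $c$, the level surface $\{v=c\}$ has area at least $4\pi a^2$ by (A), and the integral of $|E|$ over it is $4\pi Q$. The coarea formula and the Cauchy-Schwarz inequality give
\begin{equation}
-4\pi a^2\frac{da}{dc}=\int_{v=c}\frac{1}{|E|}\ge\frac{(4\pi a^2)^2}{4\pi Q},
\qquad\text{that is,}\qquad \frac{d}{dc}\,\frac1a\ge\frac1Q .
\end{equation}
The function $1/a$ is increasing and takes values between $0$ and $1/r$. Integrating over $0<c<\Phi$, we get
\begin{equation}
\Phi\le\frac Qr .
\label{Phi}
\end{equation}

Equations (\ref{smarr}), (\ref{kappa}), (\ref{Phi}) and (\ref{penrose}) now give
\begin{equation}
M+\frac1{4\pi}\int_\Sigma NU\le\frac12\Big(r-\frac{Q^2}{r}\Big)+\frac{Q^2}{r}=\frac12\Big(r+\frac{Q^2}{r}\Big)\le M .
\end{equation}
Hence $U(\varphi)=0$ everywhere and equality holds in Eq.~(\ref{penrose}). So $(h,E)$ are the Reissner-Nordstr\"om data. For these $R_h=2|E|^2$, and Eq.~(\ref{ham}) gives $\nabla\varphi=0$. The lapse solves $\Delta N=|E|^2N$, with $N=0$ on $\Hor$ and $N\to1$ at infinity. By the maximum principle it is the Reissner-Nordstr\"om lapse. Since $\phi$ is constant, the two frames differ only by a constant factor. We arrive at our principal result.

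\medskip
\noindent\textbf{Theorem 2.} \emph{Let $V\ge0$ be any smooth potential. Every static black hole of the theory (\ref{action}) with a connected nondegenerate horizon and the asymptotics (\ref{af}) has a constant scalar field. Up to a duality rotation it is the Reissner-Nordstr\"om solution.}
\medskip

The idea of playing the Smarr relation against a lower bound on the mass is due to Heusler, who carried it out in spherical symmetry \cite{Heusler}. The bound $2\kappa r\le1$ was found by Visser for spherical black holes, and Yang has derived a bound of this kind in Bondi-Sachs coordinates \cite{Visser}. What makes the general case possible is that both Eq.~(\ref{kappa}) and Eq.~(\ref{Phi}) follow from the inequality (A), with no symmetry and no global coordinates.

The scalar field equation was never used. The proof therefore also covers a variable coupling $\omega(\phi)>-3/2$, and any number of neutral scalar fields with a Riemannian target space.

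As an example, take $V=(\phi-\phi_1)^2(\phi-\phi_2)^2$ with $0<\phi_1<\phi_2$. Here $U$ has a nondegenerate positive maximum at $\phi=\sqrt{\phi_1\phi_2}$, so the theorems of \cite{SF} do not apply. By Theorem 1 this theory has hairy black holes with a cosmological horizon. Yet it has none in the asymptotically flat class of Theorem 2.

\section{static black holes with two horizons}

We return to compact $\Sigma$ and allow any potential, of either sign. Let the solution be static, and let $\partial\Sigma$ consist of two connected horizons $\Hor_b$ and $\Hor_c$, with area radii $r_b\le r_c$. They carry the same $Q^2$. We denote their other data by $\kappa_b,\lambda_b,\beta_b$ and $\kappa_c,\lambda_c,\beta_c$.

Inequality (A) is not available here, and the compact case is left for further study in \cite{BF}. We prove a counterpart of it. The proof combines the weighted volume of \cite{BF} with the concavity method for isoperimetric profiles, which goes back to Bavard and Pansu \cite{BP}.

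Extend $(\Sigma,h)$ smoothly by an open collar behind each horizon. For a measurable set $\Omega\subset\Sigma$, let $\hat\Omega$ be its union with the collar behind $\Hor_b$. Let $A(\Omega)>0$ be the perimeter of $\hat\Omega$ in the extended manifold. Define
\begin{equation}
I(u)=\min\{J(A(\Omega)):\ \Vol(\Omega)=u\},\qquad 0\le u\le\Vol(\Sigma).
\end{equation}
By the compactness theorem for sets of finite perimeter, the minimum is attained and $I$ is lower semicontinuous. Its values at the two ends are $4\pi r_b^3/3$ and $4\pi r_c^3/3$. We shall show that $I$ is concave.

Let $G$ be a smooth function. Suppose that $0<\Vol(\Omega)<\Vol(\Sigma)$ and that $\Omega$ minimizes $J(A)-G(\Vol)$ among the sets of nearby weighted volume. Then a local modification of $\hat\Omega$ can lower its perimeter by at most a constant times the volume modified. This remains true for modifications that cross a horizon. Indeed, by the divergence theorem, cutting them back to the smooth horizon costs at most a constant times the volume cut. By the regularity theory of almost minimal boundaries \cite{reg}, $\partial\hat\Omega$ is therefore a closed $C^{1,\alpha}$ surface. Away from the horizons it is smooth, and the first variation gives
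\begin{equation}
H=\theta N,\qquad \theta=\frac{G'(\Vol)}{J'(A)}=\text{const}.
\label{EL}
\end{equation}

Near a point of contact with a horizon, $\partial\hat\Omega$ is a graph of height $z\ge0$ over the horizon. Variations away from the horizon show that $z$ is a weak supersolution of the equation for graphs satisfying (\ref{EL}). The function $z=0$ solves that equation, since $H=N=0$ on the horizon. Subtracting, we see that $z$ is a nonnegative supersolution of a linear elliptic equation in divergence form with bounded coefficients. The weak Harnack inequality (\cite{GT}, Theorem 8.18) gives $z=0$ near the point of contact. Thus $\partial\hat\Omega$ consists of a smooth closed surface $S$ in the interior, together possibly with entire horizons. The surface $S$ is not empty, because $0<\Vol(\Omega)<\Vol(\Sigma)$.

Move $S$ with normal speed $N$ for a short time $\tau$ of either sign, and call the resulting set $\Omega_\tau$. By Eq.~(\ref{ray}), $dy/d\ell$ is nonincreasing and equals $\theta/2$ at $\ell=0$. For both signs of $\ell$ it follows that
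\begin{equation}
y^3\le1+\frac{3\theta}{2}\int_0^\ell y^2\,d\ell .
\label{y3}
\end{equation}
The integral of $\int_0^\ell y^2d\ell$ over $S$ is $\Vol(\Omega_\tau)-\Vol(\Omega)$. Let $\langle\cdot\rangle$ denote the average over $\partial\hat\Omega$, with $y=1$ and $\ell=0$ on any horizon component, and write $A=A(\Omega)$. Jensen's inequality, Eq.~(\ref{y3}) and $J'=3J/2A$ give
\begin{equation}
J(A(\Omega_\tau))=J(A)\langle y^2\rangle^{3/2}\le J(A)\langle y^3\rangle
\le J(A)+G'(\Vol(\Omega))\left[\Vol(\Omega_\tau)-\Vol(\Omega)\right].
\label{support}
\end{equation}
If $G''>0$, this contradicts the minimality of $\Omega$.

Now suppose that $I$ lies below its chord somewhere on an interval $[u_1,u_2]$. Let $G$ be this chord minus $\zeta(u-u_1)(u_2-u)$, with $\zeta>0$ small. Then $G''>0$, and $I-G$ attains its minimum on $[u_1,u_2]$ at an interior point. A set realizing $I$ at that point is a minimizer of the kind just excluded. Hence $I$ is concave. In particular, every $\Omega$ satisfies
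\begin{equation}
J(A(\Omega))-J(|\Hor_b|)\ge\sigma\,\Vol(\Omega),\qquad
\sigma=\frac{4\pi(r_c^3-r_b^3)}{3\,\Vol(\Sigma)} .
\label{iso2}
\end{equation}
Apply this to thin collars of $\Hor_b$ in $\Sigma$, and to the complements of thin collars of $\Hor_c$. Equation (\ref{beta}) yields
\begin{equation}
\beta_b\ge\sigma\ge-\beta_c .
\label{two}
\end{equation}

It remains to examine the case of equality. Let $r_b<r_c$, and suppose that one of the inequalities (\ref{two}) is saturated. Then Eq.~(\ref{beta}) is an equality on that horizon, and the slope of the concave function $I$ at that end equals the slope $\sigma$ of its chord. So $I$ is affine, and every set realizing $I$ minimizes $J(A)-\sigma\Vol$.

Take such a set with $0<\Vol(\Omega)<\Vol(\Sigma)$ and repeat the above argument with $G(u)=\sigma u$. Now $\theta>0$, equality holds throughout Eq.~(\ref{support}), and each $\Omega_\tau$ is again a minimizer. Equality in Eq.~(\ref{y3}) gives $y=1+\theta\ell/2$, $\chi=0$ and $\mathcal R(\nu,\nu)=0$. Equality in Jensen's inequality makes $y$ a function of $\tau$ alone. Hence $\partial\hat\Omega$ has no horizon component, and $\ell$ and $N$ depend only on $\tau$. Using the area radius $r$ of the leaves as a coordinate, we have near $S$
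\begin{equation}
h=\frac{dr^2}{\sigma^2N(r)^2}+r^2\gamma,\qquad \partial_r\varphi=0,
\label{warp}
\end{equation}
where $\gamma$ is a fixed metric on $S$. By Eq.~(\ref{sub}), $E$ and $B$ are normal to the leaves.

Consider the maximal interval of $r$ on which this foliation by minimizers exists. At either end, the nested sets converge in volume to a minimizer. They are almost minimal with a uniform constant, so their boundaries converge in $C^1$ \cite{reg}. If the limiting radius lay strictly between $r_b$ and $r_c$, Eq.~(\ref{warp}) would also hold near the limiting surface. Both foliations consist of surfaces equidistant from it, so they would join, contrary to maximality. Thus the leaves run from $\Hor_b$ to $\Hor_c$ and exhaust the volume of $\Sigma$.

One of the horizons is a sphere on which $\varphi$ is constant, by the equality in Eq.~(\ref{beta}). Therefore $S$ is a sphere and, since $\partial_r\varphi=0$, the scalar field is constant everywhere. Equation (\ref{lapse}) now shows that $|E|^2+|B|^2$ depends only on $r$, and Eq.~(\ref{ham}) shows the same for $R_h$. Hence $\gamma$ has constant curvature. By Birkhoff's theorem the solution is Reissner-Nordstr\"om-de Sitter. Conversely, for $N^2=1-2M/r+Q^2/r^2-\lambda r^2/3$ one finds directly that $\beta_b=\sigma=-\beta_c=1$. Eliminating $\sigma$ from Eq.~(\ref{two}), we obtain a statement about the horizons alone.

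\medskip
\noindent\textbf{Theorem 3.} \emph{Let $V$ be any smooth potential. Every static solution whose slice $\Sigma$ is compact and is bounded by two connected nondegenerate horizons satisfies}
\begin{equation}
\frac{1-\lambda_br_b^2-Q^2/r_b^2}{\kappa_br_b}+\frac{1-\lambda_cr_c^2-Q^2/r_c^2}{\kappa_cr_c}\ge0,
\label{final}
\end{equation}
\emph{where $\lambda_b$ and $\lambda_c$ are the mean values of $U$ on the horizons. If $r_b\ne r_c$, equality holds if and only if the solution is Reissner-Nordstr\"om-de Sitter with a constant scalar field.}
\medskip

For unequal horizons, any scalar hair or any departure from spherical symmetry thus makes the left side of Eq.~(\ref{final}) strictly positive. The theorem applies in particular to general relativity. There, the Schwarzschild-de Sitter solution has been characterized in vacuum by Borghini, Chru\'sciel and Mazzieri through the maximum set of the lapse, and by Tian under the assumption of axial symmetry \cite{SdS}. Theorem 3 uses only horizon data and allows charge and scalar fields. It does not assert that equality always holds in vacuum.

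\section{black holes in higher dimensions}

In $n>4$ dimensions the Maxwell field is a source for $\phi$, and charged black holes have a nonconstant scalar field \cite{CM,GZ}. We therefore set $F=0$ in the $n$ dimensional version of Eq.~(\ref{action}). Let $5\le n\le8$, $k=n-2$ and $\omega>-(k+1)/k$. The Einstein frame is given by
\begin{equation}
\bar g_{\mu\nu}=\phi^{2/k}g_{\mu\nu},\qquad \varphi=\sqrt{\omega+\frac{k+1}{k}}\,\ln\phi,\qquad U=\tfrac12V\phi^{-n/k},
\end{equation}
and the static equations are
\begin{equation}
\Delta N=-\frac2kUN,\qquad R_h=|\nabla\varphi|^2+2U,\qquad \mathcal R_{ij}=\nabla_i\varphi\nabla_j\varphi .
\end{equation}
In place of Eq.~(\ref{af}) we assume $N=1-M|x|^{1-k}$ and $h_{ij}=[1+2M|x|^{1-k}/(k-1)]\delta_{ij}$, up to terms $O_2(|x|^{1-k-\varepsilon})$.

Let $V\ge0$, and let the horizon be connected, with area $c_kr^k$. The Gauss-Bonnet theorem no longer controls its curvature, so we assume
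\begin{equation}
\frac{1}{|\Hor|}\int_\Hor R_\Hor\le\frac{k(k-1)}{r^2}.
\label{cond}
\end{equation}
By Bishop's volume comparison, this holds whenever $\Hor$ is an Einstein manifold.

The expansions (\ref{collar}) are valid in every dimension. Inserting them in Eq.~(\ref{iso}) gives
\begin{equation}
\kappa|\Hor|\le\frac{r}{2k}\int_\Hor(R_\Hor-R_h)\le\frac{k-1}{2}\,c_kr^{k-1}.
\end{equation}
The integral of the lapse equation is
\begin{equation}
(k-1)c_kM+\frac2k\int_\Sigma NU=\kappa|\Hor| ,
\end{equation}
so that $M\le r^{k-1}/2$.

On the other hand, Eq.~(\ref{iso}) shows that $\Hor$ is outer minimizing. Bray and Lee proved that an asymptotically flat manifold of dimension less than eight, with $R_h\ge0$ and an outer minimizing minimal boundary, satisfies $M\ge r^{k-1}/2$, with equality only for the Schwarzschild slice \cite{BrayLee}. Hence $h$ is the Schwarzschild metric and $R_h=0$. It follows that $\nabla\varphi=0$ and $U=0$, and the harmonic function $N$ is fixed by its boundary values.

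\medskip
\noindent\textbf{Theorem 4.} \emph{Let $5\le n\le8$ and $V\ge0$. Every static, uncharged, asymptotically flat black hole with a connected nondegenerate horizon satisfying Eq.~(\ref{cond}) is the Schwarzschild-Tangherlini solution with a constant scalar field.}

\section{conclusion and discussion}

We have examined the black holes of Brans-Dicke theory without assuming convexity of the potential or spherical symmetry. With a cosmological horizon, the scalar field is constant for every potential without a positive barrier, and every nondegenerate positive barrier produces hair. Among static solutions with two unequal horizons, the Reissner-Nordstr\"om-de Sitter solution is the only one which saturates Eq.~(\ref{final}), whatever the potential. For a single static, nondegenerate, asymptotically flat black hole in four dimensions, the condition $V\ge0$ alone excludes scalar hair.

Some cases are not covered. Rotation is allowed in Theorem 1 but not in Theorems 2--4. In particular, we have not excluded hair on rotating asymptotically flat black holes for an arbitrary $V\ge0$. Theorem 2 assumes a connected horizon, and we have not treated degenerate horizons or anti-de Sitter asymptotics. The stability of the hairy solutions of Sec.~II has not been studied. Finally, Theorem 2 cannot extend to the general Brans-Dicke-Ni theory, in which $\phi$ couples to $F^2$, because the dilaton black holes \cite{GM} have hair even for $V=0$.

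\end{document}
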